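\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Assumption}{Assumption}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\CC}{\mathbb C}
\newcommand{\St}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Fi}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Finite-energy weak solutions of a nonlocal kinetic model for dilute polymers, and their nonexistence for Hookean springs}
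\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes--Fokker--Planck system for dilute polymers with a nonlocal time derivative and the full, non-corotational drag term. We prove that global weak solutions exist for all data of finite kinetic energy and finite entropy, with no bound on the polymer number density, provided that $e^{a|q|^2}$ is integrable against the Maxwellian for every $a>0$. This holds for every Caputo-type derivative with a kernel of type $\PC$, and for Riemann--Liouville derivatives of every order in $(0,1)$. We then show that the condition on the Maxwellian cannot be relaxed so as to admit Hookean springs. For a class of slowly growing kernels, there are arbitrarily small initial velocities in two dimensions for which the Hookean system has no weak solution satisfying the energy inequality, on any time interval.
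\end{abstract}

\section{Introduction}

A dilute polymeric fluid is commonly described by the Navier--Stokes equations for the solvent, coupled to a Fokker--Planck equation for the configurations of the polymer chains. For the classical time derivative, Barrett and S\"uli constructed global weak solutions for finitely extensible (FENE) chains \cite{BS11} and for Hookean-type chains, whose Maxwellian decays faster than a Gaussian \cite{BS12}; see also \cite{BMS,Mas}. For exactly Hookean springs, weak solutions exist in two dimensions for sufficiently regular data \cite{BS18,DS}. For general data, D\k{e}biec and S\"uli \cite{DS} obtain solutions with a defect measure in the stress, and the existence of weak solutions is left open there.

Subdiffusion leads to a time derivative with memory. Fritz, S\"uli and Wohlmuth \cite{FSW24} treated Riemann--Liouville derivatives of order $\alpha\in(\frac12,1)$ with a corotational drag term, leaving the full drag term open. In \cite{FSW25} they proved existence with the full drag term for Caputo-type derivatives with kernels of type $\PC$. Their theorem, which is the strongest we know for this model, requires a product of bounded balls as conformation space, a Maxwellian of class $C^1_0$, and a bounded initial number density.

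Theorem~\ref{thm:ex} below removes these three requirements. It asks only for finite energy and entropy of the data and for super-Gaussian decay of the Maxwellian. It also covers Riemann--Liouville derivatives of every order. One would like to include the Gaussian Maxwellian as well, but Theorem~\ref{thm:non} shows that the resulting statement is false, even for small data in two dimensions. We know of no earlier nonexistence result for a Hookean dumbbell model. Our counterexample uses kernels of sublogarithmic growth, and it does not decide the Hookean problem for power-law kernels or for the classical derivative.

The cancellation between drag and stress in the entropy balance is taken from \cite{BS11,BMS,FSW25}. Compactness in time comes from convolution with the resolvent kernel, as in \cite{FSW25}. Our bound on the number density adapts the level-set method for $L^1$ data \cite{BG}. The counterexample uses the logarithm of the conformation tensor \cite{FK}, its determinant \cite{HL}, and a matrix version of Moser's logarithmic estimate \cite{Mos}.

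Section~\ref{sec:pre} states the model and collects tools for nonlocal derivatives. Section~\ref{sec:an} contains the two theorems and their proofs, and Section~\ref{sec:out} lists open questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain and $\Omega_T=\Omega\times(0,T)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. The spaces $L^2_{0,\dv}$ and $W^{1,2}_{0,\dv}$ are the closures of the solenoidal test fields $C^\infty_{c,\dv}(\Omega)$.

The conformation space is an open set $D\subset\R^{dK}$, with points $q=(q^1,\dots,q^K)$. The Maxwellian $M\in C(D)$ is positive and $\int_DM=1$. On $\Omega\times D$ we use the measure $\mathrm d\mu=M\dd q\dd x$, the spaces $L^p_\mu$, and $H^1_\mu=\{h\in H^1_{\rm loc}:h,\nabla_{x,q}h\in L^2_\mu\}$. For $h\ge0$ put
\[
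\bar h=\frac1{|\Omega|}\int h\dd\mu,\qquad \E(h)=\int h\log\frac h{\bar h}\dd\mu\ge0,\qquad \Fi(h)=4\int|\nabla_{x,q}\sqrt h|^2\dd\mu .
\]
The entropy $\E$ is convex and lower semicontinuous on $L^1_\mu$, and it satisfies Gibbs' inequality
\begin{equation}\label{gibbs}
\int hF\dd\mu\le\E(h)+\Big(\int h\dd\mu\Big)\log\Big(\frac1{|\Omega|}\int e^F\dd\mu\Big).
\end{equation}

A kernel $k\in L^1_{\rm loc}([0,\infty))$ is of type $\PC$ if it is nonnegative and nonincreasing and $k*\tilde k=1$ for some $\tilde k\in L^1_{\rm loc}([0,\infty))$. Then $k(0+)=\infty$ and $\tilde k\ge0$. Every locally integrable completely monotone kernel with $k(0+)=\infty$ is of this type; see \cite[Ch.~5, Sec.~5]{GLS}.

\subsection{Modelling}

With physical constants normalised as in \cite{FSW25}, the system is
\begin{equation}\label{sys}
\begin{gathered}
\partial_tu+\dv(u\otimes u)-\Delta u+\nabla p=\dv\St(h)+f,\qquad\dv u=0,\\
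M\partial_t\big(k*[h-\ell h_0]\big)+\dv_x(Mhu)+\dv_q\big(Mh(\nabla u)q\big)=\dv_{x,q}(M\nabla_{x,q}h).
\end{gathered}
\end{equation}
We impose no-slip and no-flux boundary conditions, $u(0)=u_0$, and $(k*[h-\ell h_0])(0)=0$. The stress and the number density are
\[
\St(h)=\sum_{j=1}^K\int_DM\,\nabla_{q^j}h\otimes q^j\dd q,\qquad\varrho=\int_DMh\dd q .
\]
We consider two choices of $\ell=\ell(t)$.
\begin{itemize}
\item[(C)] $\ell=1$. This is the Caputo-type model of \cite{FSW25}, with $h=\widehat\psi$.
\item[(RL)] $\ell=\tilde k$. For $k=t^{-\alpha}/\Gamma(1-\alpha)$, the function $\psi=Mk*h$ solves the Riemann--Liouville Fokker--Planck equation of \cite{FSW24} with the full velocity gradient. The stress is evaluated at $h=\partial_t^{1-\alpha}\psi/M$, which is the coupling that balances the drag term.
\end{itemize}

\subsection{Nonlocal derivative}

Functions of time are extended by zero to $t<0$, and $\D v=\partial_t(k*v)$ is understood in distributions on $(-\infty,T)$. Thus $\tilde k*\D v=v$. Convolving with $\tilde k$ and using an exponential weight gives Gronwall's lemma in the form
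\begin{equation}\label{gron}
0\le y\in L^1(0,T),\quad\D y\le\lambda y+g\quad\Longrightarrow\quad\|y\|_{L^1}\le C_\lambda\|g\|_{L^1}.
\end{equation}

Let $\nu$ be the measure on $(0,\infty]$ with $\nu((s,\infty])=k(s)$ a.e. If $v$ is smooth on $(-\infty,T)$, then
\begin{equation}\label{march}
\D v(t)=\int\big(v(t)-v(t-s)\big)\,\nu(\mathrm ds).
\end{equation}
By mollification in time, this yields the product rule
\begin{equation}\label{prod}
\D(wv)(t)=w(t)\D v(t)+\int_{(0,t)}\big(w(t)-w(t-s)\big)v(t-s)\,\nu(\mathrm ds)
\end{equation}
for Lipschitz $w$, and also for $w=\sqrt t$ if $\int_0^1\sqrt s\,\nu(\mathrm ds)<\infty$. Since $k(0+)=\infty$, for each $\lambda$ and all large $p$ we have
\begin{equation}\label{barrier}
\D e^{pt}\ge\max\{k(t),\lambda e^{pt}\}\quad\text{on }(0,T).
\end{equation}

Let $V\subset H\subset V^*$ be a Gelfand triple of separable Hilbert spaces. We need the following form of the standard convexity inequality; compare \cite{KSVZ}. Here $v_\epsilon$ is the convolution of $v$ with a nonnegative mollifier supported in $(0,\epsilon)$.

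\begin{Lemma}\label{lem:chain}
Let $v\in L^2(0,T;V)$ and $\D v\in L^2(0,T;V^*)$. Let $\Phi$ be convex and $C^1$ on a closed convex subset of $H$ containing $0$ and the values of $v$. If $\Phi(v_\epsilon)\to\Phi(v)$ in $L^1(0,T)$ and $\Phi'(v_\epsilon)\rightharpoonup\Phi'(v)$ in $L^2(0,T;V)$, then
\[
\langle\D v,\Phi'(v)\rangle\ge\D\big[\Phi(v)-\Phi(0)\big].
\]
If $H$ is an $L^2$ space and $\Phi'(v_\epsilon)$ is uniformly bounded and converges in measure, then $\D v$ may have an additional summand in $L^1$. The lemma holds for every nonnegative nonincreasing integrable kernel.
\end{Lemma}

\begin{proof}
For $v_\epsilon$ the inequality follows from \eqref{march} and convexity. Now let $\epsilon\to0$, using $\D v_\epsilon=(\D v)_\epsilon$.
\end{proof}

In each application below, $\Phi'(v_\epsilon)$ converges in measure and is bounded in $L^2(0,T;V)$ by the ordinary chain rule. We also use a theorem of Zacher \cite[Theorem~3.1]{Za}.

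\begin{Lemma}\label{lem:lin}
Let $b(t;\cdot,\cdot)$ be a measurable family of uniformly bounded bilinear forms on $V$ with $b(t;v,v)\ge c\|v\|_V^2-C\|v\|_H^2$, $c>0$. For every $g\in L^2(0,T;V^*)$ there is a unique $v\in L^2(0,T;V)$ with $\D v+b(t;v,\cdot)=g$.
\end{Lemma}

By Lemma~\ref{lem:chain} and \eqref{gron}, $\|v\|_{L^2(V)}\le C'\|g\|_{L^2(V^*)}$ with $C'=C'(c,C,k,T)$.

\section{Analysis}\label{sec:an}

For $\zeta\in C_c^\infty(\R^d\times\R^{dK})$ put
\[
\fa_u(h,\zeta)=\int\Big(\nabla_{x,q}h\cdot\nabla_{x,q}\zeta-hu\cdot\nabla_x\zeta-h\,(\nabla u)q\cdot\nabla_q\zeta\Big)\dd\mu .
\]
This integral converges absolutely if $u\in W^{1,2}_{0,\dv}$ and $\sqrt h\in H^1_\mu$, because then $\sqrt\varrho\in H^1(\Omega)\subset L^6(\Omega)$. Integration by parts in $x$ turns the last term into
\begin{equation}\label{drag}
\sum_j\int u\cdot(q^j\cdot\nabla_x)(h\nabla_{q^j}\zeta)\dd\mu .
\end{equation}
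Consequently,
\begin{equation}\label{abound}
|\fa_u(h,\zeta)|\le C_\zeta\,\|(1+|u|)\sqrt h\|_{L^2_\mu}\,\|\sqrt h\|_{H^1_\mu}.
\end{equation}

\begin{Definition}\label{def}
A pair $(u,h)$ is a \emph{finite-energy weak solution} of \eqref{sys} if the following hold.
\begin{enumerate}
\item $u\in C_w([0,T];L^2_{0,\dv})\cap L^2(0,T;W^{1,2}_{0,\dv})$, $h\ge0$, $|q|^2h\in L^1(0,T;L^1_\mu)$, $\sqrt h\in L^2(0,T;H^1_\mu)$, and $\bar h(t)=\ell(t)\bar h_0$. If $\varrho_0=\int_DMh_0\dd q$ is bounded, then $\varrho\le C\ell$.
\item For all $w\in C^\infty_{c,\dv}(\Omega)$ and $\zeta\in C_c^\infty(\R^d\times\R^{dK})$, we have $\fa_u(h,\zeta)\in L^1_{\rm loc}((0,T])$ and, in distributions on $(0,T)$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}(u,w)+\big(\nabla u-u\otimes u+\St(h),\nabla w\big)&=\langle f,w\rangle,\\
\frac{\mathrm d}{\mathrm dt}\int\big(k*[h-\ell h_0]\big)\zeta\dd\mu+\fa_u(h,\zeta)&=0 .
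\end{align*}
\item $u(0)=u_0$, and $\int(k*[h-\ell h_0])(t)\,\zeta\dd\mu\to0$ as $t\to0$.
\item For a.e.\ $t$,
\begin{equation}\label{energy}
\tfrac12\|u(t)\|^2+(k*\E(h))(t)+\int_0^t\big(\|\nabla u\|^2+\Fi(h)\big)\le\tfrac12\|u_0\|^2+(k*\ell)(t)\,\E(h_0)+\int_0^t\langle f,u\rangle .
\end{equation}
\end{enumerate}
\end{Definition}

\begin{Assumption}\label{ass}
We assume the following.
\begin{itemize}
\item $u_0\in L^2_{0,\dv}$ and $f\in L^2(0,T;H^{-1}(\Omega)^d)$.
\item $0\le h_0\in L^1_\mu$ and $\E(h_0)<\infty$.
\item $k$ is of type $\PC$. In case (RL), $t^ck(t)$ is moreover nondecreasing on $(0,T)$ for some $c>0$.
\item The Maxwellian satisfies
\begin{equation}\label{M}
\int_De^{a|q|^2}M\dd q<\infty\quad\text{for every }a>0 .
\end{equation}
\end{itemize}
\end{Assumption}

\begin{Theorem}\label{thm:ex}
Under Assumption~\ref{ass}, in both cases \textup{(C)} and \textup{(RL)}, the system \eqref{sys} has a finite-energy weak solution.
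\end{Theorem}

\begin{Remark}
Condition \eqref{M} is automatic for bounded $D$, and it holds for every spring potential of superquadratic growth. The kernels $t^{-\alpha}/\Gamma(1-\alpha)$ are admissible in both cases for all $\alpha\in(0,1)$.

Under the hypotheses of \cite{FSW25}, $\varrho$ is bounded. Hence $\nabla_{x,q}h\in L^2(\Omega_T;L^1_M(D))$ and $\St(h)\in L^2(\Omega_T)$. All terms are then integrable up to $t=0$, and by approximation the equations hold for the test functions used there. So Theorem~\ref{thm:ex} contains \cite[Theorem~1]{FSW25}.
\end{Remark}

The next theorem shows that ``every $a>0$'' in \eqref{M} cannot be replaced by ``some $a>0$''.

\begin{Theorem}\label{thm:non}
Consider case \textup{(C)} with $\Omega=(-1,1)^2$, $K=1$, $D=\R^2$, $M=(2\pi)^{-1}e^{-|q|^2/2}$, $f=0$ and $h_0=1$. Let $k\in C^1(0,\infty)$ be a convex kernel of type $\PC$ such that
\begin{equation}\label{kernel}
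k(t)=o\big(\log\tfrac1t\big)\quad\text{and}\quad t^{1-\epsilon}|k'(t)|\to\infty\ \text{ for every }\epsilon>0,\qquad\text{as }t\to0 .
\end{equation}
Then there are $u_0\in L^2_{0,\dv}$ of arbitrarily small norm, smooth away from the origin, for which \eqref{sys} has no finite-energy weak solution on any interval $(0,T)$.
\end{Theorem}

An example is the completely monotone kernel $k(t)=\int_e^\infty e^{-ts}(s\log s)^{-1}\dd s$, which grows like $\log\log\frac1t$.

The proofs are divided into six steps. The first three give Theorem~\ref{thm:ex} and the last three give Theorem~\ref{thm:non}.

\smallskip\noindent\textbf{Step 1.} We discretise the velocity only and derive the energy inequality.

\smallskip\noindent\textbf{Step 2.} We bound $t\varrho$ in $L^{11/4}(\Omega_T)$, using only the mass of the initial datum. This replaces the assumption $\varrho_0\in L^\infty$.

\smallskip\noindent\textbf{Step 3.} We pass to the limit and identify the initial value.

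\smallskip\noindent\textbf{Step 4.} For Hookean springs, the second moment of any weak solution is shown to be the minimal solution of a linear matrix equation.

\smallskip\noindent\textbf{Step 5.} We prove two logarithmic estimates for this equation.

\smallskip\noindent\textbf{Step 6.} Minimality forces the time integral of the stress to be small along a sequence of times. The velocity then stays close to $u_0$, and it stretches the polymers more than Step~5 allows.

\subsection{Step 1: Galerkin approximation and energy inequality}

Let $w_1,w_2,\dots$ span a $C^1$-dense subspace of $C^\infty_{c,\dv}(\Omega)$, and let $V_N=\operatorname{span}(w_1,\dots,w_N)$. Define $\fa^N$ and $\St^N$ by replacing the factor $q$ in $\fa$ and $\St$ with $q1_{\{|q|\le N\}}$. Put
\[
h_0^N=\min(h_0,N),\qquad\sigma^N=\begin{cases}\min(k,N)&\text{in case (C)},\\ N1_{(0,1/N)}&\text{in case (RL)},\end{cases}\qquad\ell^N=\tilde k*\sigma^N .
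\]
Then $\ell^N\to\ell$ in $L^1(0,T)$ and $\E(h_0^N)\to\E(h_0)$.

Given $v\in C([0,T];V_N)$, Lemma~\ref{lem:lin} provides a unique solution $h=h[v]\in L^2(0,T;H^1_\mu)$ of
\begin{equation}\label{FPN}
\langle\D h,\zeta\rangle+\fa^N_v(h,\zeta)=\sigma^N\int h_0^N\zeta\dd\mu\qquad(\zeta\in H^1_\mu),
\end{equation}
and $h[v]$ depends continuously on $v$. Testing with the negative part of $h$ and using \eqref{gron} gives $h\ge0$. Test functions independent of $q$ give
\begin{equation}\label{rhoN}
\D\varrho+v\cdot\nabla\varrho-\Delta\varrho=\sigma^N\varrho_0^N
\end{equation}
with Neumann conditions. Hence $\bar h=\ell^N\bar h_0^N$. If $\varrho_0^N\le R$, testing with $(\varrho-R\ell^N)_+$ gives $\varrho\le R\ell^N$.

Apply Lemma~\ref{lem:chain} to $\Phi(h)=\E(h+\delta)$, whose derivative is $\log\frac{h+\delta}{\bar h+\delta}$. The transport term vanishes, and \eqref{gibbs} bounds the source term by $\sigma^N\E(h_0^N)$. Letting $\delta\to0$, we obtain
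\begin{equation}\label{entN}
\D\,\E(h)+\Fi(h)\le\big(\St^N(h),\nabla v\big)+\sigma^N\E(h_0^N).
\end{equation}

For $\lambda\in[0,1]$, let $\mathcal F_\lambda(v)$ be the Galerkin solution in $V_N$ of the Navier--Stokes equations with force $f+\lambda\dv\St^N(h[v])$ and the $L^2$ projection of $u_0$ as initial value. This map is continuous in $(\lambda,v)$. It sends bounded sets to bounded sets of $H^1(0,T;V_N)$, so it is compact, and $\mathcal F_0$ is constant.

At a fixed point of $\mathcal F_\lambda$, add $\lambda$ times \eqref{entN} to the kinetic energy identity. The stress terms cancel, which bounds all fixed points uniformly in $\lambda$. The Leray--Schauder theorem therefore gives a fixed point $u^N$ of $\mathcal F_1$. With $h^N=h[u^N]$, the inequality \eqref{energy} holds with $\ell^N$ and $h_0^N$ in place of $\ell$ and $h_0$. Since $\int_0^T\E(h^N)\le\|\tilde k\|_{L^1}\|k*\E(h^N)\|_{L^\infty}$, we conclude that
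\begin{equation}\label{unif}
\sup_t\|u^N\|+\|u^N\|_{L^{10/3}(\Omega_T)}+\int_0^T\big(\|\nabla u^N\|^2+\Fi(h^N)+\E(h^N)\big)\le C .
\end{equation}

\subsection{Step 2: A uniform estimate for the number density}

\begin{Lemma}\label{lem:rho}
The functions $t\varrho^N$ are bounded in $L^{11/4}(\Omega_T)$.
\end{Lemma}

\begin{proof}
By \eqref{prod} and \eqref{rhoN}, $z=t\varrho^N$ solves
\[
\D z+u^N\cdot\nabla z-\Delta z=S:=t\sigma^N\varrho_0^N+\int_{(0,t)}s\,\varrho^N(t-s)\,\nu(\mathrm ds)\ge0 .
\]
Let $m_0=\int h_0\dd\mu$. In case (C) we have $\ell^N\le1$, so $\|S(t)\|_{L^1}\le m_0\int_0^tk$. In case (RL) we have $t\sigma^N\le1$, $s\,\nu(\mathrm ds)\le ck(s)\dd s$ and $k*\ell^N\le1$, so $\|S(t)\|_{L^1}\le(1+c)m_0$. In both cases $S$ and $\|z\|_{L^1}=\tilde k*\|S\|_{L^1}$ obey bounds $\|S(t)\|_{L^1},\|z(t)\|_{L^1}\le C_1$.

For $\lambda\ge2C_1/|\Omega|$ let $\Phi_\lambda(z)=\int_\Omega(\sqrt z-\sqrt\lambda)_+^2$. Its derivative $(1-\sqrt{\lambda/z})_+$ takes values in $[0,1]$. The function $(z^{1/4}-\lambda^{1/4})_+$ vanishes on half of $\Omega$, so the Sobolev--Poincar\'e inequality gives
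\[
\big(\nabla z,\nabla\Phi_\lambda'(z)\big)=8\sqrt\lambda\,\big\|\nabla(z^{1/4}-\lambda^{1/4})_+\big\|^2\ge c\sqrt\lambda\Big(\int_{z>2\lambda}z^{3/2}\Big)^{1/3}\ge c\lambda^{2/3}\Phi_{2\lambda}(z)^{1/3}.
\]
Apply Lemma~\ref{lem:chain} to the convex functional $\Phi_\lambda^{1+\beta}$, $\beta\ge0$, and integrate in time. Since $\Phi_{2\lambda}\le\Phi_\lambda$, we get
\[
\lambda^{2/3}\int_0^T\Phi_{2\lambda}(z)^{\beta+1/3}\le C\int_0^T\Phi_\lambda(z)^\beta .
\]
Taking $\beta=0,\frac13,\frac23$ in turn yields $\int_0^T\Phi_{8\lambda}(z)\le C\lambda^{-2}$. Hence the set $\{z>32\lambda\}\subset\Omega_T$ has measure at most $C\lambda^{-3}$, and $z$ is bounded in $L^p(\Omega_T)$ for every $p<3$.
\end{proof}

\subsection{Step 3: The limit $N\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\emph{Compactness of $h^N$.} Since $\frac4{11}+\frac35<1$, Lemma~\ref{lem:rho} and \eqref{unif} bound $t\varrho^N(1+|u^N|^2)$ in $L^1(\Omega_T)$. Fix a test function $\zeta$ and let $y^N=\int h^N\zeta\dd\mu$. For large $N$ the cutoff in $q$ is inactive on the support of $\zeta$. By \eqref{prod} and \eqref{abound}, $\D(ty^N)$ is then bounded in $L^1(0,T)$. Convolution with $\tilde k$ is compact on $L^1(0,T)$, so $ty^N$ is relatively compact there. So is $y^N$, because $|y^N|\le C\ell^N$.

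For a ball $D'\Subset D$, the sequence $h^N$ is bounded in $L^1(0,T;W^{1,1}(\Omega\times D'))$. By Rellich's theorem, for each $\epsilon>0$ there are finitely many $\zeta_i\in C_c^\infty(\Omega\times D')$ such that
\[
\|g\|_{L^1(\Omega\times D')}\le\epsilon\|g\|_{W^{1,1}(\Omega\times D')}+\sum_i\Big|\int g\zeta_i\dd\mu\Big|\quad\text{for all }g .
\]
Hence a subsequence of $h^N$ converges in $L^1$ on $(0,T)\times\Omega\times D'$ for every compact $D'\subset D$. For the tails, \eqref{gibbs} gives
\[
\int_0^T\!\!\int_{q\notin D'}(1+|q|^2)h^N\dd\mu\dd t\le\frac Ca\Big(1+\log\int_De^{a(1+|q|^2)1_{D\setminus D'}}M\dd q\Big).
\]
By \eqref{M}, the right-hand side tends to $C/a$ as $D'\uparrow D$, and $a$ is arbitrary. Therefore
\[
(1+|q|)\sqrt{h^N}\to(1+|q|)\sqrt h,\qquad\nabla_{x,q}\sqrt{h^N}\rightharpoonup\nabla_{x,q}\sqrt h\qquad\text{in }L^2(0,T;L^2_\mu).
\]
It follows that $\St^N(h^N)\rightharpoonup\St(h)$ in $L^1(\Omega_T)$.

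\emph{The equations.} For each $i$, the functions $\frac{\mathrm d}{\mathrm dt}(u^N,w_i)$ are now uniformly integrable. Along a subsequence, $u^N\to u$ in $C_w([0,T];L^2_{0,\dv})$, weakly in $L^2(0,T;W^{1,2}_{0,\dv})$, and hence strongly in $L^p(\Omega_T)$ for $p<10/3$. The momentum equation and $u(0)=u_0$ follow. Moreover,
\[
\int_0^Tt\,\big\|u^N\sqrt{h^N}-u\sqrt h\big\|_{L^2_\mu}^2\le2\int_{\Omega_T}t\varrho^N|u^N-u|^2+2\int_{\Omega_T}|u|^2\,t\!\int_D|h^N-h|M\dd q .
\]
The first term tends to zero by Lemma~\ref{lem:rho}. So does the second, since $t\int_D|h^N-h|M\dd q\to0$ in $L^{5/2}(\Omega_T)$ by interpolation. With the drag written as in \eqref{drag}, each term of $\fa_{u^N}(h^N,\zeta)$ is a product of a strongly and a weakly convergent factor. Thus $t\fa_{u^N}(h^N,\zeta)\rightharpoonup t\fa_u(h,\zeta)$ in $L^1(0,T)$, which gives the Fokker--Planck equation.

The mass identity and the bound $\varrho\le\ell\|\varrho_0\|_{L^\infty}$ pass to the limit. The inequality \eqref{energy} follows from lower semicontinuity and Fatou's lemma.

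\emph{The initial value.} In case (C), $\|(k*[h-h_0])(t)\|_{L^1_\mu}\le2m_0\int_0^tk\to0$.

In case (RL), fix $R\le N$ and let $g$ solve \eqref{FPN} with $v=u^N$ and datum $g_0=\min(h_0,R)$. By Step~1 and linearity,
\[
0\le g\le h^N,\qquad\int_DMg\dd q\le R\ell^N,\qquad\|k*(h^N-g)\|_{L^1_\mu}\le\|(h_0-R)_+\|_{L^1_\mu}.
\]
Put $\vartheta=(g+\delta)/(h^N+\delta)$. Apply Lemma~\ref{lem:chain} to the pair $(g,h^N)$ and the jointly convex functional $\Phi=\int(g+\delta)\log\vartheta\dd\mu$, whose derivative is $(1+\log\vartheta,-\vartheta)$. If $b$ denotes the bounded drift in \eqref{FPN}, the drift terms add up to $\delta\int(1-\vartheta)\,b\cdot\nabla_{x,q}\log\vartheta\dd\mu$. Hence
\[
\D\Phi+\tfrac12\int(g+\delta)|\nabla_{x,q}\log\vartheta|^2\dd\mu\le m_0\sigma^N+C_N\delta .
\]
We integrate in time, use $\Phi\ge-\int(h^N+\delta)\dd\mu$, and let $\delta\to0$. Since $\log(g+\delta)=\log\vartheta+\log(h^N+\delta)$, this gives $\int_0^T\Fi(g)\le C+2\int_0^T\Fi(h^N)\le C$. By \eqref{abound}, for $t>1/N$,
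\[
\Big|\int\big((k*h^N)(t)-h_0\big)\zeta\dd\mu\Big|\le C_\zeta\Big(R\int_0^t\ell^N\Big)^{1/2}+C_\zeta\|(h_0-R)_+\|_{L^1_\mu}.
\]
Let $N\to\infty$, then $t\to0$, and then $R\to\infty$.
\end{proof}

\subsection{Step 4: The second moment in the Hookean case}

From now on we are in the setting of Theorem~\ref{thm:non}, and we write $\nu(s)=-k'(s)$, a nonincreasing function. Fix a radial $\Psi\in C_c^\infty(\{\frac12<|x|<1\})$ such that $U=\nabla^\perp\Psi$ has $\|U\|=1$. Define
\begin{equation}\label{u0}
u_0=\sum_{j\ge j_0}\delta_jU_j,\qquad U_j(x)=\frac1{R_j}U\Big(\frac x{R_j}\Big),\qquad\delta_j=\frac1{j!},\qquad R_j=e^{-(j!)^3}.
\end{equation}
The $U_j$ have disjoint supports and unit norm. We take $j_0$ so large that $\|u_0\|\le1$ and that Lemma~\ref{lem:harnack} below applies.

Suppose, for a contradiction, that $(u,h)$ is a finite-energy weak solution on $(0,T)$. Since $\E(h_0)=0$, \eqref{energy} gives $\|u(t)\|\le\|u_0\|$ and $\|\nabla u\|_{L^2(\Omega_T)}\le1$. In particular $u(t)\to u_0$ strongly in $L^2$ as $t\to0$. Put
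\[
A=\nabla u,\qquad\CC=\int_Dq\otimes q\,hM\dd q\in L^1(\Omega_T).
\]
As $\varrho$ is bounded, $\int_D|q|hM\dd q\le(\varrho\tr\CC)^{1/2}$ lies in $L^2(\Omega_T)$. The Fokker--Planck equation therefore holds up to $t=0$ for all bounded Lipschitz test functions. In particular $\varrho-1\in L^2(0,T;H^1)$ solves \eqref{rhoN} with $v=u$ and zero source, so $\varrho=1$. Integration by parts gives $\St(h)=\CC-\I$.

Let $\kappa_n=4(|A|-n)_+$, which tends to zero in $L^2(\Omega_T)$. Consider the operator
\[
\LL_nB=\D B+u\cdot\nabla B-\Delta B+(2+\kappa_n)B-AB-BA^{\mathsf T}
\]
with Neumann conditions. It acts on the space $\mathcal X$ of bounded symmetric matrix fields $B\in L^2(0,T;H^1)$ with $\D B\in L^2(0,T;(H^1)^*)$. Inequalities between matrices are meant in the sense of quadratic forms.

\begin{Lemma}\label{lem:Ln}
If $B\in\mathcal X$ and $\LL_nB\in L^2$, then $\|B_-\|_{L^2(\Omega_t)}\le C_n\|(\LL_nB)_-\|_{L^2(\Omega_t)}$ for $t\le T$. If $S$ is symmetric and $|S|\le C(1+k)$, then $\LL_nB=S$ has a unique solution in $\mathcal X$.
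\end{Lemma}

\begin{proof}
For the first claim, test with $-B_-$ and use Lemma~\ref{lem:chain}, the inequality $2|A|-\kappa_n\le2n$, and \eqref{gron}.

For existence, approximate $u$ in $L^2$ by bounded fields with values in $L^2_{0,\dv}$, and $A$ by bounded matrix fields, computing $\kappa_n$ from the latter. Lemma~\ref{lem:lin} gives solutions. By \eqref{barrier} and the first claim, they lie between $\pm Ce^{pt}\I$ uniformly in the approximation. Testing with the solution bounds its gradient in $L^2$, and we pass to the weak limit.
\end{proof}

After time reversal, the adjoint $\LL_n^*$ has the same form, with $-u$ and $A^{\mathsf T}$ in place of $u$ and $A$. So Lemma~\ref{lem:Ln} also holds for $\LL_n^*$. The duality between the two operators is justified by mollifying in time.

Let $B_n\in\mathcal X$ solve $\LL_nB_n=(k+2)\I$. By Lemma~\ref{lem:Ln}, $0\le B_n\le B_{n+1}$.

\begin{Lemma}\label{lem:min}
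$B_n\uparrow\CC$ almost everywhere.
\end{Lemma}

\begin{proof}
For $\xi\in\R^2$ let
\[
\phi=\int_D(1-\cos q\cdot\xi)\,hM\dd q\in[0,2],\qquad\phi^\lambda(\xi)=\lambda^{-2}\phi(\lambda\xi),\qquad\phi_n=\tfrac12\xi\cdot B_n\xi .
\]
Then $\phi^\lambda\le\frac12\xi\cdot\CC\xi$, with convergence as $\lambda\to0$. Also $\nabla_x\phi$ and $\nabla_\xi\phi$ are bounded in $L^2(\Omega_T)$ uniformly in $\xi$. With $\T=\D+u\cdot\nabla_x-\Delta_x+(\xi-A^{\mathsf T}\xi)\cdot\nabla_\xi$, the equations for $h$ and $B_n$ give
\[
\T\phi=|\xi|^2(1-\phi)+k\big(1-e^{-|\xi|^2/2}\big),\qquad\T\phi_n=\tfrac12(k+2)|\xi|^2-\kappa_n\phi_n .
\]

We use the following maximum principle. Suppose that, locally in $\xi$, $Z$ is bounded, $\nabla_{x,\xi}Z\in L^2$ and $\T Z\in L^1$. Suppose also that $Z\le0$ for $|\xi|\ge R$, and that $\T Z\le g(t,x)$ where $Z>0$, with $g\ge0$. Then
\begin{equation}\label{maxp}
\big\|\sup\nolimits_\xi Z_+\big\|_{L^1(\Omega_T)}\le C\|g\|_{L^1(\Omega_T)},
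\end{equation}
with $C$ independent of $R$. To see this, apply Lemma~\ref{lem:chain} to $\int_\Omega J$, where $J=(\epsilon^p+\int Z_+^p\dd\xi)^{1/p}-\epsilon$. The $x$-diffusion has the favourable sign by convexity, the $x$-transport integrates to zero, and $\dv_\xi(\xi-A^{\mathsf T}\xi)=2$. Thus
\[
\D\int_\Omega J\le\frac2p\int_\Omega(J+\epsilon)+(\pi R^2)^{1/p}\int_\Omega g .
\]
Now use \eqref{gron}, and let $\epsilon\to0$ and $p\to\infty$.

First take $Z=\phi_n-\phi^\lambda-\delta e^{pt}|\xi|^4$, which is negative for $|\xi|\ge R(n,\delta)$. For large $p$, \eqref{barrier} gives $\T(e^{pt}|\xi|^4)\ge-\kappa_ne^{pt}|\xi|^4$. Also
\[
\T\phi^\lambda\ge\tfrac12(k+2)|\xi|^2-\lambda^2|\xi|^4(\tr\CC+k).
\]
Where $Z>0$ we have $\phi_n>\delta e^{pt}|\xi|^4$, and hence $\T Z\le\lambda^2R^4(\tr\CC+k)$. Letting $\lambda\to0$ and then $\delta\to0$ in \eqref{maxp} shows that $B_n\le\CC$.

Next take $Z=\phi-\phi_n-\delta\log(1+|\xi|^2)$. Where $Z>0$ we have $\phi_n\le2$, and hence $\T Z\le2\kappa_n+2\delta|A|$. Letting $\delta\to0$ and then $n\to\infty$ gives $\phi\le\frac12\xi\cdot(\lim B_n)\xi$. Rescaling $\xi\to0$ yields $\CC\le\lim B_n$.
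\end{proof}

\subsection{Step 5: Two logarithmic estimates}

Let $\theta=\frac1{20}$. For small $t$ put
\[
I_t=(2t,3t),\qquad\tau=t^4,\qquad L=3+k(\tau)=o\big(\log\tfrac1t\big).
\]
Let $\chi\in C_c^\infty(I_t)$ be a probability density with $\chi\le C/t$ and $|\chi'|\le C/t^2$, and write $\av g=\int\chi(s)\int_\Omega g\dd x\dd s$. Given $t$, we always take $n$ so large that $\int\chi\|\kappa_n\|\dd s\le t$.

Let $\D^\tau$ be the derivative with kernel $(k-k(\tau))_+$. This kernel is supported in $[0,\tau]$ and has integral at most $t^3$. Therefore, for $s\in I_t$,
\begin{equation}\label{split}
\D B(s)=\D^\tau B(s)+k(\tau)B(s)-\int_\tau^s\nu(r)B(s-r)\dd r,\qquad\Big|\int\chi\,\D^\tau y\dd s\Big|\le Ct\|y\|_{L^1(0,T)} .
\end{equation}

The first estimate is a time-averaged Harnack inequality.

\begin{Lemma}\label{lem:harnack}
Let $\|u_0\|$ be smaller than an absolute constant and let $t$ be small. Let $E\subset\Omega$ with $|E|\ge1$, and let $Z$ solve $\LL_nZ=1_{I_t\times E}\I$ or $\LL_n^*Z=1_{I_t\times E}\I$. Then $\int_{I_t}Z\dd s\ge t^{1+\theta}\I$ a.e.\ in $\Omega$.
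\end{Lemma}

\begin{proof}
The two cases are identical, so we treat the first. We have $Z\ge0$. Put
\[
z=\log\frac{\det(Z+\I)}{\det(Z+t\I)},\qquad\Pi=(Z+t\I)^{-1}-(Z+\I)^{-1},\qquad\gamma=Z\Pi=(Z+\I)^{-1}-t(Z+t\I)^{-1}.
\]
Then $0\le z\le2\log\frac1t$ and $0\le\gamma\le\I$, and $-\Pi$ is the derivative of $z$ with respect to $Z$.

Work in an eigenbasis of $Z$, with eigenvalues $b_i$, and let $\alpha_i=(b_i+t)^{-1}$ and $\beta_i=(b_i+1)^{-1}$. The Hessian of $z$ evaluated on $\nabla Z$ is
\[
Q=\sum_{i,j}(\alpha_i\alpha_j-\beta_i\beta_j)|(\nabla Z)_{ij}|^2 .
\]
In particular $z$ is convex in $Z$. We have $t\alpha_i\le\beta_i\le\alpha_i$ and $\alpha_i\alpha_j-\beta_i\beta_j\ge\frac12\alpha_i\alpha_j\beta_i\beta_j$, while $(\nabla\gamma)_{ij}=(t\alpha_i\alpha_j-\beta_i\beta_j)(\nabla Z)_{ij}$. Hence
\[
|\nabla z|^2+|\nabla\gamma|^2\le CQ .
\]
Distinguishing $b_i\le1$ from $b_i>1$, we also get $z\le2+2\tr\Pi$.

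Test the equation with $-\chi\varphi\Pi$, where $\varphi(x)\ge0$ is Lipschitz. Use \eqref{split} and Lemma~\ref{lem:chain} for $\D^\tau$, and drop the memory integral, which has the favourable sign. This gives
\[
\av{\nabla z\cdot\nabla\varphi+\varphi Q+\varphi1_E\tr\Pi}\le C\av{\varphi(L+\kappa_n)}-\av{\varphi u\cdot\nabla z+2\varphi\nabla u:\gamma}.
\]
Integrating the last term by parts and applying Young's inequality, we obtain
\begin{equation}\label{zineq}
\av{\nabla z\cdot\nabla\varphi+c\varphi(|\nabla z|^2+1_Ez)}\le C\av{\varphi(L+\kappa_n+|u|^2)}+2\av{\gamma u\cdot\nabla\varphi}.
\end{equation}
The choice $\varphi=1$ and Poincar\'e's inequality give $\av z\le CL$.

Let $\bar z=\int\chi z\dd s$ and $W=(\int\chi|u|^2\dd s)^{1/2}$. By reflection, the Neumann function $\mathcal N$ of the square can be chosen so that $0\le\mathcal N\le C\log(4/|x-y|)$ and $|\nabla\mathcal N|\le C/|x-y|$. Testing \eqref{zineq} with Neumann potentials of nonnegative functions yields, for a.e.\ $x$,
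\[
\bar z(x)\le CL+C\int_\Omega\Big(W(y)^2\log\frac4{|x-y|}+\frac{W(y)}{|x-y|}\Big)\dd y .
\]
Here $\|W\|\le\|u_0\|$, and $\|W\|_{L^4}^4\le C/t$ by Ladyzhenskaya's inequality. Use the $L^4$ bound where $|x-y|<t$ and the $L^2$ bound elsewhere. This gives
\[
\bar z\le\big(C\|u_0\|^2+o(1)\big)\log\tfrac1t\le\tfrac\theta2\log\tfrac1t .
\]
By Jensen's inequality, each eigenvalue $b$ of $\int\chi Z\dd s$ satisfies $\log\frac1{b+t}\le\bar z$. Hence $b\ge t^{\theta/2}-t$, and the claim follows from $\chi\le C/t$.
\end{proof}

The second estimate concerns $B=B_n+\frac1n\I$, which satisfies $\LL_nB\ge k\I$. Let $Y=\log B$, with eigenvalues $y_1\ge y_2$, and let $\mathsf g(Y)=\frac12(y_1-y_2)$. On $I_t$ define
\[
S=\LL_nB+\int_\tau^s\nu(r)B(s-r)\dd r\ge0,\qquad G=\tr(B^{-1}S)+\sum_i|B^{-1/2}\partial_iB\,B^{-1/2}|^2 .
\]
Put $\varepsilon(t)=\sup_{s\le3t}\|u(s)-u_0\|$. Let $\Omega_j$ be the disc $\{|x|<R_j\}$, and let $Y_j(s)$ be the mean of $Y(s)$ over $\Omega_j$.

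\begin{Lemma}\label{lem:log}
Let $j\ge j_0$, and let $\eta$ be a radial Lipschitz function with $0\le\eta\le1$ and $\eta=1$ on $\Omega_j$. Put $\Gamma=\|\nabla\eta\|^2+L\|\eta\|^2+\varepsilon(t)^2+t$. Then
\[
\av{\eta^2|\nabla Y|^2}\le\av{\eta^2G}\le C\Gamma .
\]
If moreover $\varepsilon(t)\le c\delta_j$, then
\begin{equation}\label{key}
\delta_j\int\chi\,\big(1+\mathsf g(Y_j)\big)\dd s\le C\big(\Gamma+\sqrt\Gamma\big).
\end{equation}
The constants $c,C>0$ do not depend on $j$, $t$, $n$ or $\eta$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to $v=B-\I$ and $-\int_\Omega\log\det(\I+v)$. Since $\tr A=0$, we get
\[
\D\int_\Omega\tr Y\ge-2\int_\Omega(2+\kappa_n).
\]
Convolving with $\tilde k$ and using $|Y|\le2\tr B-\tr Y$ and $B_n\le\CC$, we find that $\|Y\|_{L^1(\Omega_T)}\le C$ uniformly in $n$.

The formula $\mathrm d\log_B[X]=\int_0^\infty(B+\lambda)^{-1}X(B+\lambda)^{-1}\dd\lambda$ shows that $\mathrm d\log_B$ preserves positivity and that $\log$ is operator concave. Hence
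\[
\mathbf G=\mathrm d\log_B[S]-\sum_i\mathrm d^2\log_B[\partial_iB,\partial_iB]\ge0,\qquad\tr\mathbf G=G\ge|\nabla Y|^2 .
\]
The last inequality holds because the logarithmic mean dominates the geometric mean.

Write $A=\mathbb D+\mathbb W$ for the symmetric and skew parts. Write $Y-\frac12(\tr Y)\I=\mathsf g\,\mathbf e$, where $\mathsf g=\mathsf g(Y)$ and $\mathbf e^2=\I$. A computation in an eigenbasis of $B$ gives
\begin{equation}\label{AY}
\A(Y)A:=\mathrm d\log_B[AB+BA^{\mathsf T}]=\mathbb WY-Y\mathbb W+2\mathbb D+(\mathsf g\coth\mathsf g-1)(\mathbb D-\mathbf e\mathbb D\mathbf e).
\end{equation}
So $\A$ is globally Lipschitz in $Y$, $|\A(Y)|\le C(1+\mathsf g(Y))$, and $\tr\A(Y)A=0$.

Let $\Theta(x)\ge0$ be a Lipschitz symmetric matrix field, and test the equation for $B$ with $\chi\,\mathrm d\log_B[\Theta]$. Use \eqref{split}, and Lemma~\ref{lem:chain} for $\D^\tau$ and the convex functional $-\int_\Omega\Theta:\log(\I+v)$. The result is
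\begin{equation}\label{K}
\av{\Theta:(\mathbf G+\A(Y)\nabla u)}\le\av{\nabla\Theta:\nabla Y+\Theta:(u\cdot\nabla)Y}+L\int_\Omega\tr\Theta+Ct\|\Theta\|_{L^\infty}.
\end{equation}

Take $\Theta=\eta^2\I$. The field $u_0$ is circular, so $\eta^2u_0$ is solenoidal, and $u$ may be replaced by $u-u_0$ in the transport term. Young's inequality then gives $\av{\eta^2G}\le C\Gamma$. For this choice of $\Theta$, the right-hand side of \eqref{K} is also at most $C\Gamma$.

Now let $\mathbb D_U$ be the symmetric gradient of $U$ and $\Theta_j(x)=\mathbb D_U(x/R_j)$. This field is trace-free and supported in $\Omega_j$, and $\|\nabla\Theta_j\|$ does not depend on $j$. Take $\Theta=\|\mathbb D_U\|_{L^\infty}\eta^2\I+\Theta_j\ge0$ in \eqref{K} and drop $\Theta:\mathbf G\ge0$. We obtain
\[
\av{\Theta_j:\A(Y)\nabla u}\le C\big(\Gamma+\sqrt\Gamma\big).
\]
We make two replacements on the left, in each case after moving the derivative off the velocity. Replacing $Y$ by $Y_j$ costs at most $C\|u\|\,\|\nabla Y\|_{L^2(\Omega_j)}$ at each time, by Poincar\'e's inequality, and hence at most $C\sqrt\Gamma$ on average. Replacing $u$ by $u_0$ then costs at most $C(1+\mathsf g(Y_j))\,\varepsilon(t)$.

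It remains to evaluate the main term. The vorticity of $U$ is radial, while $\mathbb D_U$ is a pure second harmonic in the polar angle. Hence the commutator in \eqref{AY} contributes nothing, and $\int\mathbb D_U:\mathbf e\mathbb D_U\mathbf e=0$ for constant $\mathbf e$. With $\mathsf g=\mathsf g(Y_j)$, this gives
\[
\int_\Omega\Theta_j:\A(Y_j)\nabla u_0=\delta_j(1+\mathsf g\coth\mathsf g)\|\mathbb D_U\|^2\ge\delta_j(1+\mathsf g)\|\mathbb D_U\|^2 .
\]
If $\varepsilon(t)\le c\delta_j$ with $c$ small, the second error is absorbed, and \eqref{key} follows.
\end{proof}

Since $\varepsilon(t)\to0$, we may take $j=j_0$ and $\eta=1$ for small $t$. Together with Poincar\'e's inequality, Lemma~\ref{lem:log} then gives
\begin{equation}\label{aniso}
\av{G+y_1-y_2}\le C_0L,
\end{equation}
where $C_0$ depends on $j_0$ but not on $t$ or $n$.

\subsection{Step 6: The contradiction}

Put $m(t)=\int_0^t\int_\Omega\tr\CC$. We first show that stress present anywhere spreads to every point and every direction.

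\begin{Lemma}\label{lem:spread}
For all small $t$, $\int_0^{27t}\CC\dd s\ge t^{5\theta}m(t)\I$ a.e.\ in $\Omega$.
\end{Lemma}

\begin{proof}
Let $B=B_n+\frac1n\I$ with $n$ large, $P(t)=\int_0^tB\dd s$ and $m_n=\int_\Omega\tr P(t)$. Let $\omega_t$ be a nondecreasing Lipschitz function of time, equal to $0$ up to time $t$ and to $1$ from time $2t$ on. By \eqref{prod},
\begin{equation}\label{memory}
\LL_n(\omega_tB)\ge1_{I_t}\,\nu(3t)P(t).
\end{equation}
We use repeatedly that $t\nu(27t)$ and $e^{-C_0L}$ exceed every positive power of $t$ as $t\to0$, by \eqref{kernel}.

(i) Let $|E|\ge1$, and pair \eqref{memory} with the solution of $\LL_n^*Z=1_{I_t\times E}\I$. Lemma~\ref{lem:harnack} gives
\[
\int_E\tr P(3t)\ge\nu(3t)\,t^{1+\theta}m_n .
\]
Since $E$ is arbitrary and $|\Omega|=4$, we have $\tr P(3t)\ge t^{2\theta}m_n$ on a set $E'$ with $|E'|\ge3$.

(ii) Use \eqref{aniso} with $3t$ in place of $t$. On $I_{3t}$ we have $S\ge\nu(9t)P(3t)$. Hence $G\ge\lambda e^{-y_1}\ge\log\lambda-y_1$ on $I_{3t}\times E'$, where $\lambda=\nu(9t)t^{2\theta}m_n$. It follows that
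\[
\av{1_{E'}(\log\lambda-y_2)_+}\le C_0L .
\]
By Chebyshev's inequality, $\int\chi y_2\dd s\ge\log\lambda-C_0L$ on a set $E''$ with $|E''|\ge1$. Jensen's inequality gives $\int\chi B\dd s\ge\lambda e^{-C_0L}\I$ there. Thus $P(9t)\ge t^{3\theta}m_n\I$ on $E''$.

(iii) By \eqref{memory} with $9t$ in place of $t$,
\[
\LL_n(\omega_{9t}B)\ge\nu(27t)\,t^{3\theta}m_n\,1_{I_{9t}\times E''}\I .
\]
Lemmas~\ref{lem:Ln} and~\ref{lem:harnack} give $P(27t)\ge t^{5\theta}m_n\I$ a.e. Now let $n\to\infty$ and use Lemma~\ref{lem:min}.
\end{proof}

\begin{Lemma}\label{lem:small}
There are arbitrarily small $t$ with $m(t)<t^\theta$.
\end{Lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:spread}, $\int_0^{s/2}\CC\ge cs^{6\theta}\I$ a.e.\ for all small $s$. By \eqref{prod}, for $n\ge n'$,
\[
\LL_{n'}(\sqrt s\,B_n)\ge S_n:=\big(1-2^{-1/2}\big)\sqrt s\,\nu(s)\int_0^{s/2}B_n\ge0 .
\]
Since $7\theta<\frac12$, it follows from \eqref{kernel} that
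\[
\lim_nS_n\ge s^{-1/2+7\theta}\I\ge(k(s)+2)\I
\]
on some interval $(0,t_0)$ with $t_0<1$. By dominated convergence, the negative part of $\LL_{n'}(\sqrt sB_n-B_{n'})$ tends to zero in $L^2(\Omega_{t_0})$ as $n\to\infty$. Lemmas~\ref{lem:Ln} and~\ref{lem:min} give $\sqrt s\,\CC\ge B_{n'}$, and then $\sqrt s\,\CC\ge\CC$, on $\Omega_{t_0}$. So $\CC=0$ there, which is impossible because $\varrho=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
By Lemma~\ref{lem:small}, we can let $t\to0$ along a sequence with $m(3t)<(3t)^\theta$. Define $j=j(t)\to\infty$ by $R_{j+1}<t^{\theta/3}\le R_j$, and put $v_j=\sum_{j_0\le i\le j}\delta_iU_i$. For $s\le3t$, the momentum equation gives
\[
|(u(s)-u_0,v_j)|\le C\|\nabla v_j\|_{L^\infty}\big(\sqrt t+m(3t)\big)\le CR_j^{-2}t^\theta\le CR_j .
\]
Since $\|u(s)\|\le\|u_0\|$, it follows that $\|u(s)-v_j\|^2\le\|u_0-v_j\|^2+CR_j$. Therefore
\[
\varepsilon(t)^2\le C(\delta_{j+1}^2+R_j)=o(\delta_j^2).
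\]

Let $\eta$ equal $1$ for $|x|\le R_j$, vanish for $|x|\ge\sqrt{R_j}$, and be affine in $\log|x|$ in between. Then
\[
\|\nabla\eta\|^2=\frac{4\pi}{\log(1/R_j)}=4\pi\delta_j^3,\qquad L\|\eta\|^2\le\pi R_j\log\frac1t\le CR_j\big((j+1)!\big)^3,\qquad t\le R_j .
\]
Hence $\Gamma=o(\delta_j^2)$. But \eqref{key} now reads $\delta_j\le C(\Gamma+\sqrt\Gamma)=o(\delta_j)$, a contradiction.

The datum \eqref{u0} does not depend on $T$, and its norm tends to zero as $j_0\to\infty$. This proves the theorem.
\end{proof}

\section{Outlook}\label{sec:out}

For super-Gaussian Maxwellians, finite energy and entropy of the data suffice for global existence. For the Gaussian Maxwellian they do not suffice for all kernels of type $\PC$, even locally in time.

Three questions are not settled here. The first is whether Theorem~\ref{thm:non} holds for power-law kernels or for the classical derivative. Our proof needs $k(t)=o(\log\frac1t)$, so that stress crosses the whole domain with a loss of only a small power of $t$. The second is existence without centre-of-mass diffusion, which would be the nonlocal analogue of \cite{Mas}. The third is uniqueness, for which we add nothing to the conditional result of \cite{FSW25}.

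\end{document}
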